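\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\title{On the modular isomorphism problem in nilpotency class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite $p$-group of class two in which the elements $x$ with $[x,G]$ cyclic commute with one another. We prove that $G$ is determined by its group algebra over any field of characteristic $p$. The prime $2$ is allowed, and the exponent and the number of generators are arbitrary. The proof uses integrable derivations to replace an isomorphism of group algebras with a graded one. We then show, for $p$-groups of any class, that a graded isomorphism with commutative identity component forces the groups to be isomorphic.
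\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group and let $k$ be a field of characteristic $p$. The modular isomorphism problem, which appears in Brauer's survey \cite{Br}, asks whether $kG\cong kH$ implies $G\cong H$. Deskins proved this for abelian groups \cite{De}, while Garc\'ia-Lucas, Margolis and del R\'io found counterexamples among the $2$-groups of class three \cite{GMR}. The case in between has long been open; see \cite{Ma,KS}.

\begin{question}\label{q}
Is every finite $p$-group of nilpotency class two determined by its group algebra over $k$?
\end{question}

Over $\F_p$, Sandling gave a positive answer when $G'$ is elementary abelian \cite{Sa}, extending work of Passi and Sehgal \cite{PS}. Broche and del R\'io treated the groups with two generators \cite{BR}, and Margolis and Sakurai extended this to all fields \cite{MS}. The case of a cyclic centre was begun by Garc\'ia-Lucas and Margolis \cite{GM} and recently completed, at the prime $2$, by Kao and Sun \cite{KS}. Each of these results either requires $G'$ to have exponent $p$, or concerns a family of groups that has been classified.

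Our main theorem needs neither restriction. Its hypothesis involves only the commutator map, so the power structure of the group is arbitrary.

\begin{theorema}[See Corollary \ref{cor_main}]\label{thA}
Let $G$ be a finite $p$-group of class two. Assume that $[x,y]=1$ whenever $[x,G]$ and $[y,G]$ are both cyclic. If $kG\cong kH$ for a group $H$ and a field $k$ of characteristic $p$, then $G\cong H$.
\end{theorema}

This is a partial answer to Question \ref{q}. We do not settle the case in which the hypothesis fails, and Theorem \ref{thA} does not contain the earlier results listed above. Remark \ref{rem_left} describes the groups that remain.

The proof has two halves. The first applies to every group of class two. Among the elements $x$ with $[x,G]$ cyclic we single out certain \emph{critical} ones (Definition \ref{def_crit}), and we write $K(G)$ for the normal subgroup that they generate. The derivations of $kG$ attached to all other elements turn out to be integrable, and this has the following consequence.

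\begin{theorema}[See Theorem \ref{th_graded}]\label{thB}
Let $G$ be a finite $p$-group of class two and let $k$ be algebraically closed of characteristic $p$. If $kG\cong kH$, then there is a surjection $H\to G/K(G)$ for which $kG$ and $kH$ are isomorphic as $G/K(G)$-graded algebras.
\end{theorema}

In the second half there is no condition on the nilpotency class.

\begin{theorema}[See Theorem \ref{th_abelian}]\label{thC}
Let $G\to Q$ and $H\to Q$ be surjections of finite $p$-groups, the first with abelian kernel. If $kG$ and $kH$ are isomorphic as $Q$-graded algebras for some field $k$ of characteristic $p$, then $G\cong H$.
\end{theorema}

\subsection*{Outline}
Section \ref{sec_int} constructs the integrable derivations. In Section \ref{sec_tori} they are used to conjugate one grading to another, which proves Theorem \ref{thB}. Section \ref{sec_ab} is devoted to Theorem \ref{thC} and does not depend on the two sections before it. In Section \ref{sec_main} we deduce Theorem \ref{thA} and give examples.

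\subsubsection*{Notation}
Throughout, $k$ is a field of characteristic $p$, and $G,H,Q$ are finite $p$-groups. We write $\Phi(G)$ for the Frattini subgroup. The augmentation $\e\colon kG\to k$ is the only algebra homomorphism to $k$, so every isomorphism of group algebras respects it. The group of units of augmentation $1$ is denoted by $V(kG)$.

A surjection $G\to Q$, $g\mapsto \bar g$, gives a $Q$-grading of $kG$, whose component of degree $q$ is spanned by the preimages of $q$. Graded maps preserve each degree.

\section{Integrable derivations in class two}\label{sec_int}

A derivation $D$ of a $k$-algebra $A$ is \emph{integrable} if $A[[t]]$ has a $k[[t]]$-algebra automorphism congruent to $1+tD$ modulo $t^2$. This notion goes back to Hasse and Schmidt \cite{HS}.

Let $G$ act on $kG$ by conjugation. The derivations of $kG$ are the maps
\[
D_c(g)=c(g)g,\qquad c\in Z^1(G,kG),
\]
and $Z^1(G,kG)$ is the direct sum of the spaces $Z^1(G,k[x^G])$ over the conjugacy classes $x^G$. In this section we find classes for which these derivations can be integrated.

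For the rest of the section $G$ has class two. Then $g\mapsto[x,g]$ is a homomorphism, and it identifies $G/C_G(x)$ with the central subgroup $[x,G]$.

\begin{definition}\label{def_crit}
An element $x\in G$ is \emph{critical} if $[x,G]$ is cyclic, of order $n$ say, and $g^n\notin\Phi(C_G(x))$ for some $g\in G$. We let $K(G)$ be the subgroup generated by the critical elements.
\end{definition}

Central elements are critical, with $n=1$. Hence $G'\leq Z(G)\leq K(G)$.

\begin{lemma}\label{lem_transfer}
If $x$ is not critical, then the corestriction map
\[
H^1(C_G(x),\F_p)\longrightarrow H^1(C_G(x^p),\F_p)
\]
is zero.
\end{lemma}

\begin{proof}
Put $C=C_G(x)$ and $C_1=C_G(x^p)$. Corestriction is dual to the transfer $\Ver\colon C_1\to C/\Phi(C)$, so we show that $\Ver$ is trivial. Since $[x^p,g]=[x,g]^p$, the group $C_1/C$ is isomorphic to the $p$-torsion of $[x,G]$. Let $p^r$ be its order. We have $r\geq1$ because $x$ is not central. Therefore $C_1$ is generated by the elements $h\in C_1\setminus C$.

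Such an $h$ has $p^{r-1}$ orbits on $C_1/C$, each of length $p$, so $\Ver(h)$ is a product of $p^{r-1}$ conjugates of $h^p$. For any $s\in G$ we have $[h^p,s]=[h,s]^p\in\Phi(C)$. It follows that
\[
\Ver(h)\equiv (h^p)^{p^{r-1}} \pmod{\Phi(C)}.
\]
As $h^p\in C$, this is trivial when $r\geq2$.

Suppose that $r=1$. Then $[x,G]$ is cyclic of some order $n\geq p$, and by hypothesis every $n$th power lies in $\Phi(C)$. If $n=p$ this gives $h^p\in\Phi(C)$. If $n>p$, write $h=g^{n/p}c$ with $g\in G$ and $c\in C$. Then
\[
h^p=g^n\,c^p\,[c,g]^{\frac np\binom p2},
\]
and all three factors lie in $\Phi(C)$.
\end{proof}

\begin{theorem}\label{th_int}
Let $x\in G$ be non-critical, let $L=\langle x^G\rangle$, and let $c\in Z^1(G,\F_p[x^G])$. Then $kG[[t]]$ has an automorphism of the form $g\mapsto u(g)g$, where
\[
u(g)\in kL[[t]]\quad\text{and}\quad u(g)\equiv 1+t\,c(g) \pmod{t^2}.
\]
In particular $D_c$ is integrable.
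\end{theorem}

\begin{proof}
The normal subgroup $L$ lies in $\langle x\rangle Z(G)$, so it is abelian, and the multiplicative group $1+t\,kL[[t]]$ is a $\Z G$-module. Consider the permutation modules $P=\Z[x^G]$ and $P'=\Z[(x^p)^G]$, with the map $\pi\colon P\to P'$ that sends a basis element $y$ to $y^p$. Define $\Z G$-homomorphisms on basis elements by
\begin{align*}
E\colon P&\to 1+t\,kL[[t]], & y&\mapsto 1+ty,\\
E'\colon P'&\to 1+t\,kL[[t]], & z&\mapsto 1+t^pz.
\end{align*}
The identity $(1+ty)^p=1+t^py^p$ shows that $E(pv)=E'(\pi v)$ for all $v\in P$.

Lift $c$ to a function $\tilde c\colon G\to P$. Its coboundary is $\delta\tilde c=pb$ for some $b\in Z^2(G,P)$, and the class of $\pi b$ is the Bockstein of the class of $\pi c$ in $H^1(G,P'/pP')$. Shapiro's lemma identifies
\[
\pi_*\colon H^1(G,P/pP)\to H^1(G,P'/pP')
\]
with the corestriction map of Lemma \ref{lem_transfer}, which vanishes. Hence $\pi b=\delta w$ for some function $w\colon G\to P'$. Set
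\[
u(g)=E(\tilde c(g))\,E'(w(g))^{-1}.
\]
Then $\delta u=E(pb)E'(\pi b)^{-1}=1$, so $g\mapsto u(g)g$ is multiplicative. Moreover $u(g)\equiv1+t\,c(g)$ modulo $t^2$. The resulting endomorphism of $kG[[t]]$ is the identity modulo $t$, and is therefore invertible.
\end{proof}

\section{Twisted derivations and gradings}\label{sec_tori}

In this section $k$ is algebraically closed. We fix a surjection $G\to Q$ with kernel $N$, and write $A=kG=\bigoplus_{q\in Q}A_q$. Until Theorem \ref{th_graded} the class of $G$ is arbitrary.

We will refine the grading one step at a time, encoding each refinement by an operator $s$ with $s^p=s$. The idea of moving such operators in families comes from the theory of restricted Lie algebras, in particular from Winter's toral switching \cite{Wi} and Farnsteiner's varieties of tori \cite{Fa}. What we need is proved here directly.

\begin{definition}
A \emph{twisted derivation} of $A$ is a graded linear map $d\colon A\to A$ with $d(1)=0$, for which there is a function $\alpha_d\colon Q\times Q\to k$ such that
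\[
d(uv)=d(u)v+u\,d(v)+\alpha_d(q,q')\,uv\qquad\text{for all }u\in A_q,\ v\in A_{q'}.
\]
We write $\g$ for the vector space of twisted derivations, and $\Der_Q(A)\subseteq\g$ for the space of graded derivations.
\end{definition}

The function $\alpha_d$ is determined by $d$, and $\alpha_d(1,q)=\alpha_d(q,1)=0$. The definition says that multiplication intertwines $d$ with the operator $d\otimes1+1\otimes d+\alpha_d(q,q')$ on $A_q\otimes A_{q'}$. Thus $\g$ is closed under commutators and $p$th powers.

Let $\cA$ be the algebraic group of graded automorphisms of $A$, with its reduced structure, and let $\fa\subseteq\Der_Q(A)$ be its Lie algebra. The group $\cA$ acts on $\g$ by conjugation, and this action does not change $\alpha_d$.

\begin{remark}\label{rem_lie}
If $A[[t]]$ has a graded automorphism congruent to $1+tD$ modulo $t^2$, then $D\in\fa$. Indeed, $k[[t]]$ is reduced, so a $k[[t]]$-point of the scheme of graded automorphisms factors through the reduced subscheme $\cA$. This link between integrability and automorphism groups is studied in \cite{FGM}.
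\end{remark}

Let $T_G\subseteq\g$ consist of the twisted derivations that are diagonal in the basis $G$. These are the maps $d_a(g)=a(g)g$, where $a\colon G\to k$ satisfies $a(1)=0$ and
\[
a(gh)-a(g)-a(h)\quad\text{depends only on }(\bar g,\bar h).
\]
These conditions are linear over $\F_p$, so $T_G$ has a basis of elements with $d^p=d$.

\begin{remark}\label{rem_extend}
Every $G$-invariant homomorphism $\lambda\colon N\to k$ extends to such a function. Choose coset representatives $g_q$ with $g_1=1$, and put $a(ng_q)=\lambda(n)$. If $\bar g=q$ and $\bar h=q'$, then $a(gh)-a(g)-a(h)=\lambda(g_qg_{q'}g_{qq'}^{-1})$. Note also that $a(ng)=\lambda(n)+a(g)$ for $n\in N$ and $g\in G$.
\end{remark}

Finally, put $\Theta=\{\e\circ d: d\in\g\}\subseteq A^*$, and let $\e_*\colon\g\to\Theta$ be the map $d\mapsto\e\circ d$. Unlike $T_G$, the objects $\g$, $\cA$ and $\Theta$ depend only on the graded algebra $A$.

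\begin{lemma}\label{lem_top}
The map $\e_*$ restricts to an isomorphism $T_G\to\Theta$, and $\g=T_G+\Der_Q(A)$.
\end{lemma}

\begin{proof}
Injectivity is clear. Given $d\in\g$, set $a(g)=\e(d(g))$. Then $a(gh)=a(g)+a(h)+\alpha_d(\bar g,\bar h)$. So $d_a$ lies in $T_G$, it has the same image in $\Theta$ as $d$, and $d-d_a$ is a derivation.
\end{proof}

\begin{lemma}\label{lem_max}
Let $S\subseteq\g$ be a subspace of commuting semisimple operators. If $\e_*(S)=\Theta$, then $\e_*\colon S\to\Theta$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that $d\in S$ satisfies $\e d=0$. Let $J$ be the radical of $A_1=kN$. Then $d$ restricts to a derivation of $kN$ with image in $J$, and $d(g)=z_gg$ with $z_g\in J$ for each $g\in G$. For $b\in J$ and $b'=gbg^{-1}$, applying $d$ to $gb=b'g$ gives
\[
d(b')=g\,d(b)\,g^{-1}+z_gb'-b'z_g .
\]
So $d$ induces a $kG$-module endomorphism $\bar d$ of $J/J^2$.

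The $G$-invariant linear forms on $J/J^2$ are the $G$-invariant homomorphisms $N\to k$. By Remark \ref{rem_extend} and the hypothesis, each of them is induced by $\e s$ for some $s\in S$. Since $\e sd=\e ds=0$, they all vanish on the image of $\bar d$. This image therefore lies in the radical of the $kG$-module $J/J^2$. It is also a direct summand, because $\bar d$ is semisimple. Hence $\bar d=0$.

It follows that $d(J^i)\subseteq J^{i+1}$ for all $i$, and so the semisimple operator $d$ vanishes on $kN$. Now $d(bg)=bz_gg$ for $b\in kN$. As $z_g$ is nilpotent, $d$ is nilpotent on each $A_q$. Thus $d=0$.
\end{proof}

Let $X=\{s\in\g: s^p=s\}$. This is a closed subvariety of $\g$, stable under $\cA$.

\begin{lemma}\label{lem_orbit}
If $s\in X$ and $[s,\g]\subseteq\fa$, then the $\cA$-orbit of $s$ is open and closed in $X$.
\end{lemma}

\begin{proof}
The set $Y=\{s\in X:[s,\g]\subseteq\fa\}$ is closed and $\cA$-stable. Let $s\in Y$. The derivative of $d\mapsto d^p-d$ at $s$ is $(\ad s)^{p-1}-1$. Since $(\ad s)^p=\ad s$, its kernel is $[s,\g]$, and so the tangent space of $X$ at $s$ lies in $[s,\g]$. On the other hand, the tangent space of the orbit contains
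\[
[s,\fa]\supseteq[s,[s,\g]]=[s,\g].
\]
The orbit is thus a smooth locally closed subvariety with the same tangent space as $X$ at each of its points, so it is open in $X$. This holds for every orbit in $Y$. Hence each of these orbits is also closed in $Y$, and therefore in $X$.
\end{proof}

Suppose now that $H\to Q$ is a second surjection, and that $kH$ is identified with $A$ by a graded isomorphism. We then have a second subspace $T_H\subseteq\g$, to which Lemma \ref{lem_top} also applies.

\begin{theorem}\label{th_conj}
Let $s\in T_G$ satisfy $s^p=s$ and $[s,\g]\subseteq\fa$. Then $\eta s\eta^{-1}\in T_H$ for some $\eta\in\cA$.
\end{theorem}

\begin{proof}
We may assume that $r=\dim\Theta$ is positive. Fix $m$ with $p^m\geq\dim A$. For $\xi\in\g$ and $i\geq0$ put $\xi_i=\xi^{p^{m+i}}$. These are commuting semisimple elements of $\g$, and we denote their span by $S(\xi)$. Consider the open set
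\[
U=\{\xi\in\g:\ \e_*(\xi_0),\dots,\e_*(\xi_{r-1})\text{ form a basis of }\Theta\}.
\]
For $\xi\in U$, Lemma \ref{lem_max} shows that $\xi_0,\dots,\xi_{r-1}$ is a basis of $S(\xi)$. The $p$th power map is a semilinear bijection of $S(\xi)$, so $\xi_1,\dots,\xi_r$ is another basis. Applying $\e_*$ and Cramer's rule, we see that the transition matrix between these bases and its inverse are regular functions on $U$.

Both $T_G$ and $T_H$ have the form $S(\xi)$ with $\xi\in U$. To see this, take a basis $s_1,\dots,s_r$ with $s_j^p=s_j$, and put $\xi=\sum\mu_js_j$ with $\mu_1,\dots,\mu_r\in k$ linearly independent over $\F_p$. The Moore matrix $(\mu_j^{p^{m+i}})$ is invertible, and the claim follows from Lemma \ref{lem_top}.

Now let
\[
\widetilde U=\Big\{(\xi,y)\in U\times k^r:\ \sum_{i=0}^{r-1}y_i^p\,\xi_{i+1}=\sum_{i=0}^{r-1}y_i\,\xi_i\Big\}.
\]
In the basis $\xi_1,\dots,\xi_r$, the defining equations express each $y_i^p$ as a linear form in $y$ with coefficients regular on $U$. They therefore define a finite free $U$-scheme of rank $p^r$. In particular the projection $\widetilde U\to U$ is both an open map and a closed map.

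The rule $(\xi,y)\mapsto\sum y_i\xi_i$ is a morphism $\widetilde U\to X$, which maps the fibre over $\xi$ onto $X\cap S(\xi)$. By Lemma \ref{lem_orbit}, the preimage of the orbit of $s$ is open and closed in $\widetilde U$. Its image
\[
\{\xi\in U:\ S(\xi)\text{ contains an $\cA$-conjugate of }s\}
\]
is then open and closed in $U$. It is nonempty because $s\in T_G$. Since $U$ is open in a vector space it is connected, so this set is all of $U$. We finish by choosing $\xi$ with $S(\xi)=T_H$.
\end{proof}

Together with the derivations of Section \ref{sec_int}, this lets us refine a common grading until $K(G)$ is reached.

\begin{theorem}\label{th_graded}
Let $G$ have class two, and suppose that $kG\cong kH$. Then there is a surjection $H\to G/K(G)$ for which $kG$ and $kH$ are isomorphic as $G/K(G)$-graded algebras.
\end{theorem}

\begin{proof}
Consider the subgroups $N\geq K(G)$ for which there exist a surjection $H\to G/N$ and a $G/N$-graded isomorphism $kH\cong kG$. The group $G$ is one of them. Choose a minimal one, put $Q=G/N$, and identify $kH$ with $A=kG$. Suppose that $N\neq K(G)$.

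Take a nonzero homomorphism $\lambda\colon N\to\F_p$ that vanishes on $K(G)$. It is $G$-invariant, because $G'\leq K(G)$. Extend it to $a\colon G\to\F_p$ as in Remark \ref{rem_extend}, and put $s=d_a$ and $\alpha=\alpha_s$. Then $s^p=s$.

The graded derivations are the $D_c$ with
\[
c\in Z^1(G,kN)=\bigoplus_{x^G\subseteq N}k\otimes_{\F_p} Z^1(G,\F_p[x^G]).
\]
For $c$ in the summand indexed by $x^G$, the relation $a(ng)=\lambda(n)+a(g)$ gives $[s,D_c]=\lambda(x)D_c$. Also $s$ commutes with $T_G$. So by Lemma \ref{lem_top}, the space $[s,\g]$ is spanned by derivations $D_c$ with $c\in Z^1(G,\F_p[x^G])$, $x\in N$ and $\lambda(x)\neq0$. Such an $x$ is not critical. The automorphism supplied by Theorem \ref{th_int} is graded, since $\langle x^G\rangle\leq N$. By Remark \ref{rem_lie} we conclude that $[s,\g]\subseteq\fa$.

Theorem \ref{th_conj} now yields $\eta\in\cA$ with $s'=\eta s\eta^{-1}\in T_H$. Since $(s')^p=s'$ and $\alpha_{s'}=\alpha$, we have $s'(h)=a'(h)h$ for a function $a'\colon H\to\F_p$ satisfying
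\[
a'(h_1h_2)=a'(h_1)+a'(h_2)+\alpha(\bar h_1,\bar h_2).
\]
Give the set $Q_1=\F_p\times Q$ the product $(i,q)(j,q')=(i+j+\alpha(q,q'),qq')$. The map $g\mapsto(a(g),\bar g)$ identifies $Q_1$ with $G/\ker\lambda$, and $h\mapsto(a'(h),\bar h)$ is a homomorphism $H\to Q_1$.

In the two resulting $Q_1$-gradings of $A$, the components of degree $(i,q)$ are the $i$-eigenspaces on $A_q$ of $s$ and of $s'$ respectively. The automorphism $\eta$ carries the first to the second. Hence $H\to Q_1$ is surjective, and $\eta$ is a $Q_1$-graded isomorphism $kG\to kH$. This contradicts the minimality of $N$.
\end{proof}

\section{Extensions with abelian kernel}\label{sec_ab}

To prove Theorem \ref{thC} we must recover a $Q$-module and a cohomology class from a commutative group algebra. Until Theorem \ref{th_abelian} the field $k$ is finite, $W$ is its ring of Witt vectors, and $M$ and $N$ are finite abelian $p$-groups on which $Q$ acts by automorphisms. Unadorned tensor products are over $\Z$.

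It is well known that $N$ is a direct factor of $V(\F_pN)$; see \cite{Jo}. We need a retraction that commutes with $Q$, and we obtain one from the constant term of a logarithmic derivative. Let
\[
\partial\colon WN\to WN\otimes N,\qquad \partial(x)=x\otimes x\quad(x\in N),
\]
which is a $W$-linear derivation. We write $\tau$ for the coefficient of $1$ in a group ring, and also for the induced map $WN\otimes N\to W\otimes N$. Observe that $\tau\partial=0$.

\begin{lemma}\label{lem_rho}
There is a $Q$-equivariant homomorphism
\[
\rho_N\colon V(kN)\to W\otimes N,\qquad \rho_N(u)=\tau(\tilde u^{-1}\partial\tilde u),
\]
where $\tilde u\in WN$ is any lift of $u$. It satisfies $\rho_N(x)=1\otimes x$ for $x\in N$.
\end{lemma}

\begin{proof}
The ring $WN$ is local, so $\tilde u$ is a unit. The formula defines an equivariant homomorphism on $(WN)^\times$ with the stated values on $N$. It remains to see that it kills every $\tilde u\in1+pWN$. For such a unit the series $\log\tilde u$ converges in $WN$, also when $p=2$. Differentiating term by term gives $\tilde u^{-1}\partial\tilde u=\partial\log\tilde u$, and $\tau$ vanishes on this element.
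\end{proof}

An isomorphism $kM\to kN$ need not become an isomorphism after composition with $\rho_N$. The next lemma shows that it does on the last nontrivial power subgroup.

\begin{lemma}\label{lem_layer}
Let $\theta\colon kM\to kN$ be an isomorphism of algebras, with $N\neq1$. Then $M$ and $N$ have the same exponent $p^e$. The $W$-linear map $f\colon W\otimes M\to W\otimes N$ induced by $\rho_N\theta$ restricts to an isomorphism
\[
p^{e-1}(W\otimes M)\longrightarrow p^{e-1}(W\otimes N).
\]
\end{lemma}

\begin{proof}
The $p^i$th powers in $kN$ form the group algebra of $N^{p^i}$, and likewise for $M$. So the exponents agree, and $\theta$ restricts to an isomorphism $kE'\to kE$, where $E'=M^{p^{e-1}}$ and $E=N^{p^{e-1}}$ are elementary abelian. Let $J$ be the radical of $kE$. For $v\in V(kE)$ let $\bar v$ be the class of $v-1$ in
\[
J/J^2=k\otimes E=p^{e-1}(W\otimes N).
\]
We claim that $\rho_N(v)=(\sigma\otimes1)(\bar v)$, where $\sigma$ is the Frobenius automorphism of $k$.

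Lifting $v$ to $WE$ shows that $\rho_N(v)\in k\otimes E$. Let $\lambda\in\Hom(E,\F_p)$, extended $k$-linearly to $k\otimes E$, and let $D$ be the derivation of $kE$ with $D(x)=\lambda(x)x$ for $x\in E$. Put $w=v^{-1}D(v)$. Then
\[
\lambda(\rho_N(v))=\tau(w)\quad\text{and}\quad\lambda(\bar v)=\e(w).
\]
As operators on $kE$ we have $D+w=v^{-1}\circ D\circ v$ and $D^p=D$, so $(D+w)^p=D+w$. Jacobson's formula $(D+w)^p=D^p+w^p+D^{p-1}(w)$ then gives
\[
w=w^p+D^{p-1}(w).
\]
Here $w^p=\e(w)^p$ is a scalar, and $\tau D=0$. Hence $\tau(w)=\e(w)^p$, which proves the claim.

If $x_1,\dots,x_l$ is a basis of $E'$, then the classes $\overline{\theta(x_i)}$ form a $k$-basis of $J/J^2$. By the claim, so do the elements $f(1\otimes x_i)$.
\end{proof}

This will produce a common direct summand of $M$ and $N$. We remove it using the counting argument of Lov\'asz \cite{Lo}. A cancellation law for local algebras has also been applied to the modular isomorphism problem by Sakurai \cite{Sk}.

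\begin{lemma}\label{lem_cancel}
Let $B_0,B,B'$ be finite commutative $k$-algebras with actions of $Q$, and suppose that there is a $Q$-invariant homomorphism $B_0\to k$. If $B_0\otimes_kB\cong B_0\otimes_kB'$ equivariantly, then $B\cong B'$ equivariantly.
\end{lemma}

\begin{proof}
For a finite commutative $k$-algebra $R$ with an action of $Q$, let $h(B,R)$ be the number of equivariant homomorphisms $B\to R$. We have $h(B_0\otimes_kB,R)=h(B_0,R)\,h(B,R)$ and $h(B_0,R)>0$. Hence $h(B,R)=h(B',R)$ for all $R$.

Sorting homomorphisms by their image and inducting on $|R|$, we find that $B$ and $B'$ have the same number of equivariant surjections onto each $R$. Taking $R=B$ and $R=B'$ shows that each surjects onto the other. Since they are finite, these surjections are isomorphisms.
\end{proof}

We will use Fitting's lemma in the following form. Let $f\colon Y'\to Y$ and $f'\colon Y\to Y'$ be maps of finite modules. Write $Y=Y_1\oplus Y_2$ and $Y'=Y_1'\oplus Y_2'$, where the first summands are the images, and the second the kernels, of high powers of $ff'$ and $f'f$. Then $f$ maps $Y_1'$ isomorphically onto $Y_1$.

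\begin{lemma}\label{lem_module}
If there is a $Q$-equivariant algebra isomorphism $\theta\colon kM\to kN$, then $M\cong N$ as $\Z Q$-modules.
\end{lemma}

\begin{proof}
We use induction on $|N|$, and may assume that $N\neq1$. The maps $\rho_N\theta$ and $\rho_M\theta^{-1}$ induce equivariant maps $f\colon W\otimes M\to W\otimes N$ and $f'\colon W\otimes N\to W\otimes M$. By Lemma \ref{lem_layer}, the composite $f'f$ is not nilpotent. So $W\otimes M$ and $W\otimes N$ have isomorphic nonzero direct summands.

As $\Z Q$-modules, $W\otimes M$ and $W\otimes N$ are sums of $[k:\F_p]$ copies of $M$ and of $N$. The Krull--Schmidt theorem therefore gives decompositions $M\cong N_0\times M_1$ and $N\cong N_0\times N_1$ with $N_0\neq1$. Lemma \ref{lem_cancel}, applied with $B_0=kN_0$, shows that $kM_1\cong kN_1$ equivariantly. By induction $M_1\cong N_1$.
\end{proof}

\begin{theorem}\label{th_abelian}
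Let $G\to Q$ and $H\to Q$ be surjections, the first with abelian kernel. If $kG$ and $kH$ are isomorphic as $Q$-graded algebras for some field $k$ of characteristic $p$, then there is an isomorphism $H\to G$ compatible with the maps to $Q$.
\end{theorem}

\begin{proof}
The existence of a graded isomorphism amounts to the solvability of a finite system of polynomial equations over $\F_p$. By the Nullstellensatz we may therefore assume that $k$ is finite.

Let $N\leq G$ and $M\leq H$ be the kernels, and let $\theta\colon kH\to kG$ be a graded isomorphism. It restricts to an isomorphism $kM\to kN$, so $M$ is abelian. Let $\gamma\in H^2(Q,N)$ and $\gamma'\in H^2(Q,M)$ be the classes of the two extensions. For coset representatives $g_q\in G$ and $h_q\in H$ we have $\theta(h_q)=u_qg_q$ with $u_q\in V(kN)$. Since $kN$ is commutative, $\theta\colon kM\to kN$ is $Q$-equivariant, and
\[
\theta(h_qh_{q'}h_{qq'}^{-1})=(\delta u)(q,q')\;g_qg_{q'}g_{qq'}^{-1}.
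\]
Thus $\theta_*\gamma'$ is the image of $\gamma$ in $H^2(Q,V(kN))$.

Choose a $\Z_p$-linear map $\ell\colon W\to\Z_p$ with $\ell(1)=1$. By Lemma \ref{lem_rho}, the composite $(\ell\otimes1)\rho_N$ is an equivariant retraction of $V(kN)$ onto $N$. Composing it with $\theta$ gives a module homomorphism $\varphi\colon M\to N$ with $\varphi_*\gamma'=\gamma$. In the same way $\theta^{-1}$ gives $\psi\colon N\to M$ with $\psi_*\gamma=\gamma'$.

Take the Fitting decompositions $M=M_1\times M_2$ and $N=N_1\times N_2$ attached to $\varphi$ and $\psi$. The class $\gamma'$ is fixed by all powers of $\psi\varphi$, so it lies in the summand $H^2(Q,M_1)$. Similarly $\gamma\in H^2(Q,N_1)$, and the isomorphism $\varphi\colon M_1\to N_1$ carries $\gamma'$ to $\gamma$.

By Lemma \ref{lem_module} we have $M\cong N$, and hence $M_2\cong N_2$ by the Krull--Schmidt theorem. Adding any such isomorphism to $\varphi|_{M_1}$ gives a module isomorphism $M\to N$ that carries $\gamma'$ to $\gamma$. The two extensions are therefore isomorphic.
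\end{proof}

\section{Groups determined by their group algebras}\label{sec_main}

\begin{theorem}\label{th_main}
Let $G$ be a finite $p$-group of class two whose critical elements commute with one another. If $kG\cong kH$ for a group $H$ and a field $k$ of characteristic $p$, then $G\cong H$.
\end{theorem}

\begin{proof}
Comparing dimensions shows that $H$ is a finite $p$-group. After extending scalars we may assume that $k$ is algebraically closed. Theorem \ref{th_graded} provides a $G/K(G)$-graded isomorphism $kG\cong kH$. By hypothesis $K(G)$ is abelian, so Theorem \ref{th_abelian} applies.
\end{proof}

Since $[x,G]$ is cyclic for every critical $x$, we obtain Theorem \ref{thA}.

\begin{corollary}\label{cor_main}
Let $G$ be a finite $p$-group of class two in which $[x,y]=1$ whenever $[x,G]$ and $[y,G]$ are cyclic. Then $G$ is determined by its group algebra over any field of characteristic $p$.
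\end{corollary}

\begin{remark}
The hypothesis of Corollary \ref{cor_main} is preserved by isoclinism and by direct products. For a concrete family, let $R=\Z/p^e$, $l\geq2$ and $m\geq1$, and let $G$ consist of the block matrices
\[
x=\begin{pmatrix}1_l&B&z\\0&1_m&y\\0&0&1\end{pmatrix},\qquad B\in R^{l\times m},\quad y\in R^m,\quad z\in R^l .
\]
The commutator of two such matrices is given by $By'-B'y\in R^l$. If $y\neq0$, then $[x,G]$ contains the sum of $l$ copies of the ideal generated by the entries of $y$, and so it is not cyclic. The elements with $y=0$ form an abelian subgroup. Hence the corollary applies to $G$ and to every finite $p$-group isoclinic to it.

These groups do have non-central elements with $[x,G]$ cyclic, of each order $p,\dots,p^e$. They need at least three generators and have non-cyclic centre, and for $e\geq2$ their derived subgroups are not elementary abelian. They then lie outside the results of \cite{Sa,BR,MS,GM,KS}.
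\end{remark}

\begin{remark}\label{rem_left}
By Theorem \ref{th_main}, both groups in any counterexample to Question \ref{q} must contain two critical elements that do not commute. Such pairs exist. One example is given by the generators of
\[
\langle x,y\mid x^{p^2}=y^{p^2}=[x,y]^p=1,\ [x,y]\text{ central}\rangle,
\]
although this particular group is covered by \cite{BR,MS}. For groups containing such a pair Theorem \ref{th_graded} still holds, but $K(G)$ is not abelian and the argument of Section \ref{sec_ab} does not apply. To answer Question \ref{q} in full it would suffice to prove Theorem \ref{th_abelian} for the surjection $G\to G/K(G)$ in this case. We have not been able to do so.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} R.\ Brauer, {\em Representations of finite groups}, in: Lectures on Modern Mathematics, Vol.\ I, Wiley, New York (1963), 133--175.

\bibitem{BR} O.\ Broche, \'A.\ del R\'io, {\em The Modular Isomorphism Problem for two generated groups of class two}, arXiv:2003.13281.

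\bibitem{De} W.\ E.\ Deskins, {\em Finite Abelian groups with isomorphic group algebras}, Duke Math.\ J.\ {\bf 23} (1956), 35--40.

\bibitem{FGM} D.\ R.\ Farkas, C.\ Geiss, E.\ N.\ Marcos, {\em Smooth automorphism group schemes}, in: Representations of algebras (S\~ao Paulo, 1999), Lecture Notes in Pure and Appl.\ Math.\ {\bf 224}, Dekker, New York (2002), 71--89.

\bibitem{Fa} R.\ Farnsteiner, {\em Varieties of tori and Cartan subalgebras of restricted Lie algebras}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 356} (2004), 4181--4236.

\bibitem{GM} D.\ Garc\'ia-Lucas, L.\ Margolis, {\em On the modular isomorphism problem for groups of nilpotency class 2 with cyclic center}, arXiv:2306.06957.

\bibitem{GMR} D.\ Garc\'ia-Lucas, L.\ Margolis, \'A.\ del R\'io, {\em Non-isomorphic 2-groups with isomorphic modular group algebras}, J.\ Reine Angew.\ Math.\ {\bf 783} (2022), 269--274.

\bibitem{HS} H.\ Hasse, F.\ K.\ Schmidt, {\em Noch eine Begr\"undung der Theorie der h\"oheren Differentialquotienten in einem algebraischen Funktionenk\"orper einer Unbestimmten}, J.\ Reine Angew.\ Math.\ {\bf 177} (1937), 215--237.

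\bibitem{Jo} D.\ L.\ Johnson, {\em The modular group-ring of a finite $p$-group}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 68} (1978), 19--22.

\bibitem{KS} C.-C.\ Kao, W.-L.\ Sun, {\em Rational point counts arising in the modular isomorphism problem}, arXiv:2611.38589.

\bibitem{Lo} L.\ Lov\'asz, {\em Operations with structures}, Acta Math.\ Acad.\ Sci.\ Hungar.\ {\bf 18} (1967), 321--328.

\bibitem{Ma} L.\ Margolis, {\em The Modular Isomorphism Problem: a survey}, Jahresber.\ Dtsch.\ Math.-Ver.\ {\bf 124} (2022), 157--196.

\bibitem{MS} L.\ Margolis, T.\ Sakurai, {\em The Modular Isomorphism Problem over all fields}, arXiv:2505.05902.

\bibitem{PS} I.\ B.\ S.\ Passi, S.\ K.\ Sehgal, {\em Isomorphism of modular group algebras}, Math.\ Z.\ {\bf 129} (1972), 65--73.

\bibitem{Sk} T.\ Sakurai, {\em Tensor factorization of local algebras}, arXiv:2609.38323.

\bibitem{Sa} R.\ Sandling, {\em The modular group algebra of a central-elementary-by-abelian $p$-group}, Arch.\ Math.\ (Basel) {\bf 52} (1989), 22--27.

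\bibitem{Wi} D.\ J.\ Winter, {\em On the toral structure of Lie $p$-algebras}, Acta Math.\ {\bf 123} (1969), 69--81.

\end{thebibliography}

\end{document}
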